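\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\injrad}{\operatorname{injrad}}

\begin{document}

\begin{abstract}
We show that every finite-volume Coxeter polyhedron in $\HH^3$ has
injectivity radius less than $1.7733$; the previous bound was $2.6339\ldots$.
For a class containing all compact, all ideal and all right-angled polyhedra
we find the optimal bound. It is
$\cosh^{-1}\frac{5+3\sqrt5}{4}=1.7365\ldots$, and the regular ideal
dodecahedron attains it.
\end{abstract}

\title[Injectivity radii of Coxeter polyhedra]
{Injectivity radii of Coxeter polyhedra and the ideal dodecahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The reflections in the faces of a finite-volume Coxeter polyhedron
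$P\subset\HH^3$ generate a lattice $\Gamma(P)$. Write $\injrad(P)$ for half
the least translation length of a loxodromic element in its
orientation-preserving subgroup. Masters [M] proved that
$\injrad(P)<\cosh^{-1}7=2.6339\ldots$, and that $\injrad(P)<2.1225\ldots$ if
$P$ is compact. He suggested that these bounds might be sharp. We show that
they are not, and we locate the optimal constant to within $0.04$.

Call a face of $P$ \emph{mixed} if it has both a finite vertex and an ideal
vertex at which all three dihedral angles are $\pi/3$. Put
\[
\tau=\frac{5+3\sqrt5}{4}=2.9270\ldots .
\]

\medskip
\noindent\textbf{Theorem 4.1} (Main Theorem).
\emph{Let $P$ be a finite-volume Coxeter polyhedron in $\HH^3$.}
\begin{enumerate}
\item $\injrad(P)<\cosh^{-1}(3.03)=1.7732\ldots$.
\item \emph{If $P$ has no mixed face, then
$\injrad(P)\le\cosh^{-1}\tau=1.7365\ldots$.}
\item \emph{The regular ideal dodecahedron has injectivity radius
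$\cosh^{-1}\tau$.}
\end{enumerate}
\medskip

\noindent Remarks:

1. Part (2) applies to every compact, every ideal and every right-angled
Coxeter polyhedron. By (3) it is optimal for polyhedra without mixed faces,
and already for ideal polyhedra.

2. Two questions remain open. The optimal constant for all finite-volume
polyhedra lies between $1.7365$ and $1.7733$, but we do not know whether it
equals $\cosh^{-1}\tau$. Nor do we know the optimal constant for compact
polyhedra alone. The right-angled dodecahedron shows that it is at least
$1.0612\ldots$.

3. The proof in [M] applies an inequality of Nikulin for polygons to a face
chosen by a combinatorial count. We use another idea of Nikulin [N], which is
to study the face farthest from an interior point; our inequality (3.2) is a
form of his estimate for that face. Bogachev [B] refined Nikulin's method for
the outermost edge of a compact Coxeter polyhedron, and Kolpakov [K] used
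farthest faces to bound the dimension of right-angled polytopes. As far as we
know, the constants of [M] had not been lowered before.

\medskip
\textbf{Idea of Proof}:
If $\injrad(P)$ is large, then disjoint mirrors are far apart. In the circle
pattern of $P$, the farthest face $F$ is the smallest circle, so its neighbors
cannot be too far apart. These two constraints force $F$ to be a pentagon with
one of three patterns of dihedral angles. We then compute with these pentagons
in Euclidean coordinates, using also the faces one step beyond the neighbors
of $F$.

\textbf{Organization}:
Section 2 fixes notation. Section 3 determines the shape of the farthest face,
and Section 4 deduces the Main Theorem.

\section{Definitions}

Throughout, $P$ is a finite-volume Coxeter polyhedron in $\HH^3$ and
\[
K=\cosh(\injrad(P)).
\]
Loxodromic elements include hyperbolic ones. We work in the hyperboloid model
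in $\mathbb R^{3,1}$ and identify each face $X$ with its outward unit normal.
Let $\rho_X$ be the reflection in $X$, and put $g(X,Y)=-\langle X,Y\rangle$.
The product of the reflections in two planes at distance $d>0$ has translation
length $2d$. So any two unit normals $\beta,\beta'$ to mirrors of $\Gamma(P)$
satisfy
\begin{equation}\label{gap}
|\langle\beta,\beta'\rangle|\le1\qquad\text{or}\qquad
|\langle\beta,\beta'\rangle|\ge K .
\end{equation}

We use the following standard facts (see [A1], [A2], [V]). If two faces share
an edge with dihedral angle $\pi/m$, then $g=\cos(\pi/m)$, and we give the edge
and the pair the \emph{label} $m$. Otherwise $g\ge1$, and we give the pair the
label $\infty$ if $g=1$. Three faces with pairwise labels $p,q,r$ have positive
semidefinite Gram matrix exactly when $1/p+1/q+1/r\ge1$. A trivalent vertex has
a \emph{type} $(p,q,r)$ satisfying this inequality, with equality exactly when
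it is ideal. Every other vertex is ideal and $4$-valent, with all four edges
labeled $2$. Each face is a polygon with no obtuse angle, and the lines of two
non-consecutive sides are ultraparallel.

Number the sides of an $n$-sided face $F$ cyclically mod $n$. Let $L_i$ be the
line of side $i$, let $F_i$ be the face across it, let $\alpha_i$ be the
dihedral angle along it, and put $c_i=\cos\alpha_i$. A side is \emph{right} if
its label is $2$. The vertex between sides $i$ and $i+1$ is denoted $i|i+1$,
and its \emph{outer label} is the label of the pair $F_i,F_{i+1}$. The number
\begin{equation}\label{proj}
\frac{g(F_i,F_j)+c_ic_j}{\sin\alpha_i\sin\alpha_j}
\end{equation}
is the cosine of the angle of $F$ between sides $i$ and $j$ if they are
consecutive, and is $\cosh d(L_i,L_j)$ otherwise.

Suppose that $g(X,Y)=b<1$, and that a vector $Z$ has $g(Z,X)=z\ge0$ and
$g(Z,Y)=z'\ge0$. Then the component of $Z$ in the span of $X$ and $Y$ has
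squared length
\begin{equation}\label{comp}
\frac{z^2+z'^2+2bzz'}{1-b^2}\ \ge\ \frac{2\min(z,z')^2}{1-b}.
\end{equation}

Finally, fix an interior point $O$ of $P$. A \emph{farthest face} is one whose
plane has maximal distance from $O$.

\section{Hyperbolic Polyhedra}

This section is devoted to the following result.

\begin{Theo}\label{pent}
Let $F$ be a farthest face. Suppose that $K>\tau$, and that $K>3$ if $F$ is
mixed. Then $F$ is a pentagon whose sides, in cyclic order, have labels
\[
(3,3,3,3,3),\qquad(2,3,3,3,3)\qquad\text{or}\qquad(2,2,3,3,3).
\]
Every vertex of $F$ between two sides labeled $3$ has type $(3,3,3)$.
\end{Theo}

We assume $K>\tau$ for the rest of the section. The first lemma concerns all
faces of $P$.

\begin{Lemma}\label{faces}
\textup{(a)} If sides $i,j$ of a face $F$ are non-consecutive and one of them
has label at most $6$, then $g(F_i,F_j)\ge K$.

\textup{(b)} No face is a triangle.

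\textup{(c)} Every side of a quadrilateral face is right.
\end{Lemma}

\begin{proof}
We first claim that if three faces have pairwise labels
$p\le q\le r\le\infty$ with $1/p+1/q+1/r<1$, then $p\ge7$. Name them so that
$g(X,Z)$, $g(Y,Z)$, $g(X,Y)$ are the cosines $u\le v\le w$ of $\pi/p$, $\pi/q$,
$\pi/r$. Suppose $p\le6$.
\begin{itemize}
\item If $p\ge3$, then $g(X,\rho_ZY)=w+2uv\in(1,1+\sqrt3\,]$.
\item If $p=2$ and $q\ge4$, then $g(Z,\rho_YX)=2vw\in(1,2]$.
\item If $p=2$ and $q=3$, then $r\ge7$ and
$g(Z,\rho_Y\rho_XY)=(4w^2-1)/2\in(1,\frac32]$.
\end{itemize}
Each case contradicts \eqref{gap}, since $1+\sqrt3<\tau$. This proves the
claim.

(a) The lines $L_i,L_j$ are ultraparallel, so the Gram matrix of $F,F_i,F_j$ is
not semidefinite. By the claim $g(F_i,F_j)>1$, and \eqref{gap} applies.

(b) Let $F$ be a triangle with neighbors $X,Y,Z$. Then $S=\{F,X,Y,Z\}$ is a
basis of $\mathbb R^{3,1}$, and all six pairs in $S$ have $g\le1$.

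Suppose all six labels are at most $6$. Let $\mathcal R\supset S$ be the set of
unit normals $\beta$ to mirrors with $|\langle\beta,U\rangle|\le1$ for all
$U\in S$. For $\beta\in\mathcal R$ and distinct $U,V\in S$ we have
$|\langle\rho_U\beta,V\rangle|\le1+\sqrt3$. By \eqref{gap}, $\mathcal R$ is
therefore invariant under the group generated by the four reflections. That
group is then bounded, so it fixes a point of $\HH^3$. This point is orthogonal
to the basis $S$, which is absurd.

So some pair $U,V\in S$ has label at least $7$. If both triples containing
$U,V$ were semidefinite, the other two faces would be orthogonal to $U$ and
$V$, and the Gram matrix of $S$ would be semidefinite. Hence some triple is not
semidefinite. The triples containing $F$ meet at vertices, so this triple is
$X,Y,Z$. By the claim its labels are all at least $7$, and so $F$ is orthogonal
to $X,Y,Z$. With $u,v,w$ as above, the trace of $\rho_X\rho_Y\rho_Z$ on
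$F^\perp$ is
\[
-3+4(u^2+v^2+w^2)+8uvw\in(6,17].
\]
It thus acts on the plane of $F$ as a glide reflection of length $\ell$, where
$2\cosh\ell-1\le17$. Then $\rho_F\rho_X\rho_Y\rho_Z$ is an
orientation-preserving loxodromic with $\cosh(\ell/2)\le\sqrt5<K$, a
contradiction.

(c) Let $d,d'$ be the distances between the lines of opposite sides. Following
Nikulin (see [M, Lemma 4.3]), push the vertices to infinity along rays from an
interior point. Each new side lies on the outer side of the corresponding old
line, so $d$ and $d'$ do not decrease. For an ideal quadrilateral
$(\cosh d-1)(\cosh d'-1)=4$, so in general this product is at most $4$.

Two opposite sides cannot both have labels at least $7$, for then
\eqref{proj} would give four right angles. So (a) applies to both pairs. If
some side is not right, \eqref{proj} shows that the product exceeds
$(\tau-1)(2\tau/\sqrt3-1)>4$.
\end{proof}

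From now on $F$ is a farthest face, at distance $d$ from $O$. Let $O'$ be the
projection of $O$ to its plane, so that $O=\cosh d\cdot O'-\sinh d\cdot F$. For
a face $X\ne F$ put $a(X)=-\langle X,O'\rangle$. Since
$0<-\langle X,O\rangle\le\sinh d$, we have
\begin{equation}\label{far}
0<a(X)<1+g(F,X).
\end{equation}
In particular $O'$ is interior to $F$.

Put $a_i=a(F_i)$ and $h_i=d(O',L_i)$. Then $a_i=\sin\alpha_i\sinh h_i$, so
$\sinh h_i<\cot(\alpha_i/2)$. Write $F_i=-c_iF+a_iO'+p_i$, where $p_i$ is
orthogonal to $F$ and $O'$. The vector $p_i$ points from $O'$ along the
perpendicular to side $i$, and $|p_i|^2=1+a_i^2-c_i^2<2+2c_i$. Let $\Phi_{ij}$
be the angle between $p_i$ and $p_j$. Then $\sum_i\Phi_{i,i+1}=360^\circ$, and
\begin{equation}\label{up}
\begin{split}
g(F_i,F_j)&=a_ia_j-c_ic_j-|p_i||p_j|\cos\Phi_{ij}\\
&<1+c_i+c_j+2\sqrt{(1+c_i)(1+c_j)}\,\max(0,-\cos\Phi_{ij}).
\end{split}
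\end{equation}
The angle of parallelism of $h_i$ has cotangent $\sinh h_i$, so it exceeds
$\alpha_i/2$. Hence
\begin{equation}\label{ideal}
\Phi_{i,i+1}>\tfrac12(\alpha_i+\alpha_{i+1})
\qquad\text{if the vertex $i|i+1$ is ideal.}
\end{equation}

\begin{Lemma}\label{vertex}
Suppose two right sides of $F$ meet at a finite vertex $v$ whose outer label is
at least $3$. Then $\sinh d(O',v)<1.62$.
\end{Lemma}

\begin{proof}
Let the sides be $0$ and $1$. The other end of the edge $F_0\cap F_1$ is
trivalent; let $G$ be the third face there. Parts (a) and (b) of
Lemma~\ref{faces}, applied to the face $F_1$, give $g:=g(F,G)>2.9$.

The space $\mathbb R^{3,1}$ is the orthogonal sum of $\mathbb RF$,
$\mathbb Rv$ and $E=\operatorname{span}(F_0,F_1)$. The component of $O'$ in $E$
has length $\sigma=\sinh d(O',v)$. The component of $G$ in $E$ has length
$\eta\le1$, because the Gram matrix of $G,F_0,F_1$ is semidefinite. Since
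$\langle G,v\rangle\le0$,
\[
a(G)\ge\sqrt{g^2-1+\eta^2}\,\sqrt{1+\sigma^2}-\eta\sigma .
\]
For $\sigma\ge1.62$ the right side decreases in $\eta$, and at $\eta=1$ it
increases in $\sigma$. It is then at least $1.9037g-1.62>1+g$, contrary to
\eqref{far}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pent}]
Let $n\ge4$ be the number of sides of $F$.

\medskip
\emph{Step 1: two consecutive sides that are not right meet at a vertex of type
$(3,3,3)$.}

Suppose this fails for sides $1$ and $2$. Then $F_1\perp F_2$, both labels are
at most $6$, and $n\ge5$ by Lemma~\ref{faces}(c). Put
\[
b=g(F_0,F_1),\quad b'=g(F_3,F_2),\quad g=g(F_0,F_2),\quad g'=g(F_3,F_1),
\]
so that $g,g'\ge K$. The components of $F_0$ and $F_3$ orthogonal to $F_1,F_2$
are timelike. They lie in the same time cone, because both have non-positive
product with a point of the edge $F_1\cap F_2$. The reverse Cauchy--Schwarz
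inequality gives
\[
g(F_0,F_3)\ge\sqrt{(g^2-1+b^2)(g'^2-1+b'^2)}-bg'-b'g .
\]
The right side increases in $g,g'$ and decreases in $b,b'$.

Since side $1$ is not right, the type of the vertex $0|1$ puts $(c_0,b)$ in one
of three classes:
\[
\text{I: } c_0=0,\ b\le\tfrac{\sqrt3}2;\qquad
\text{II: } c_0=b=\tfrac12;\qquad
\text{III: } c_0\le\tfrac{\sqrt3}2,\ b=0 .
\]
The same holds for $(c_3,b')$. The table compares the lower bound above, taken
at $g=g'=\tau$, with the upper bound for $g(F_0,F_3)$ from \eqref{up}.
\[
\begin{array}{c|cccccc}
 &\text{I, I}&\text{I, II}&\text{I, III}&\text{II, II}&\text{II, III}
 &\text{III, III}\\ \hline
\text{lower}&3.24&4.06&5.39&4.89&6.22&7.56\\
\text{upper}&3&3.95&4.60&5&5.72&6.47
\end{array}
\]
Only the pair II, II survives. In that case $0|1$ has type $(3,3,3)$ and $1|2$
has type $(2,3,3)$, so $F$ is mixed and $K>3$. The lower bound becomes
$21/4>5$, again a contradiction.

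\medskip
\emph{Step 2: $F$ does not have two non-consecutive right sides.}

For such sides $i,j$, \eqref{up} gives $\tau<K<1-2\cos\Phi_{ij}$. Hence
$\Phi_{ij}>164^\circ$ and $K<3$, so $F$ is not mixed. There are three
possibilities.

Suppose $F$ has a vertex of type $(3,3,3)$. Then all its vertices are ideal.
Take the maximal run of sides labeled $3$ through that vertex. By Step 1 it is
bounded at both ends by right sides. By \eqref{ideal}, the terms
$\Phi_{k,k+1}$ along the arc from side $i$ to side $j$ containing this run add
up to more than $75^\circ+60^\circ+75^\circ$. But each of the two arcs has
total less than $196^\circ$.

Suppose $n\ge5$ and $F$ has no vertex of type $(3,3,3)$. By Step 1, one of any
two consecutive sides is right. Then some right side is non-consecutive to two
other right sides $k,l$. This is clear if all sides are right. If side $0$ is
not right, take side $1$ with $k,l=3,n-1$ when side $3$ is right, and side
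$n-1$ with $k,l=1,2$ otherwise. It follows that $\Phi_{kl}<32^\circ$. But
$a_k,a_l<1$, so
\[
\cos\Phi_{kl}\le\frac{a_ka_l}{\sqrt{(1+a_k^2)(1+a_l^2)}}<\frac12 .
\]

Suppose $n=4$, so that all sides are right. From $\sinh h_k<1$ and
$h_k+h_{k+2}>\cosh^{-1}\tau$ we get $0.963<a_k<1$ for all $k$. Put
$b=g(F_k,F_{k+1})$. If $\frac12\le b<1$, then \eqref{comp} gives
$\sinh^2d(O',v)>3.7$ for the vertex $v=k|k+1$, contrary to Lemma~\ref{vertex}.
So $b\in\{0,1\}$. Now
\[
\cos\Phi_{k,k+1}=\frac{a_ka_{k+1}-b}{\sqrt{(1+a_k^2)(1+a_{k+1}^2)}} .
\]
Thus $\Phi_{k,k+1}<63^\circ$ if $b=0$, and $90^\circ<\Phi_{k,k+1}<93^\circ$ if
$b=1$. Four such angles cannot add up to $360^\circ$.

\medskip
\emph{Step 3: $n=5$.}

By Step 2 and Lemma~\ref{faces}(c), $n\ge5$. There are at most two right sides,
and if there are two they are consecutive. By Step 1 the other sides are
labeled $3$ and meet each other at vertices of type $(3,3,3)$.

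If all vertices are ideal, then \eqref{ideal} gives $\Phi_{i,i+1}>60^\circ$ for
all $i$, so $n\le5$. Otherwise $F$ is mixed, it has a right side, and $K>3$. If
$n\ge6$, there are three pairwise non-consecutive sides labeled $2,3,3$. By
\eqref{up}, the three angles between them have cosines less than $-\sqrt6/4$,
$-\sqrt6/4$ and $-1/3$. They therefore exceed $127^\circ$, $127^\circ$ and
$109^\circ$, whose sum is more than $360^\circ$. This is impossible.
\end{proof}

\section{Injectivity radius of hyperbolic polyhedra}

We can now prove the Main Theorem.

\begin{Theo}\label{main}
Let $P$ be a finite-volume Coxeter polyhedron in $\HH^3$.
\begin{enumerate}
\item $\injrad(P)<\cosh^{-1}(3.03)$.
\item If $P$ has no mixed face, then $\injrad(P)\le\cosh^{-1}\tau$.
\item The regular ideal dodecahedron has injectivity radius $\cosh^{-1}\tau$.
\end{enumerate}
\end{Theo}

We begin with the example. For a related argument about right-angled regular
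polytopes, see [GS].

\begin{Lemma}\label{dodec}
The regular ideal dodecahedron $\Delta$ has $\injrad(\Delta)=\cosh^{-1}\tau$.
\end{Lemma}

\begin{proof}
The dihedral angles of $\Delta$ are $\pi/3$. Its normals have the form
$(\lambda u,\mu)$, where $u$ runs over the unit vertices of a regular
icosahedron. So $1+g=\lambda^2(1-u\cdot u')$. Adjacent faces have
$u\cdot u'=1/\sqrt5$ and $g=\frac12$. Non-adjacent faces have
$u\cdot u'\le-1/\sqrt5$, so the least value of $g$ for them is
\[
\frac32\cdot\frac{\sqrt5+1}{\sqrt5-1}-1=\tau .
\]
Hence $\injrad(\Delta)\le\cosh^{-1}\tau$.

Conversely, let $\gamma\in\Gamma(\Delta)$ be loxodromic with translation length
$\ell$. After conjugation its axis meets $\Delta$. The quotient map
$\HH^3\to\Delta$ folds the axis to a closed path of length $\ell$. Let $S$ be
the set of faces which this path meets, and let $W$ be the group generated by
the reflections in them. The stabilizer of a point of $\Delta$ is generated by
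the reflections in the faces through it. By connectedness the axis therefore
lies in $W\Delta$, and $\gamma\in W$.

If the faces in $S$ were pairwise adjacent, they would share an ideal vertex.
Then $W$ would preserve the horospheres there and contain no loxodromic. So the
closed path visits two non-adjacent faces, and $\ell\ge2\cosh^{-1}\tau$.
\end{proof}

The same proof gives $\cosh^{-1}\frac{1+\sqrt5}2=1.0612\ldots$ for the
right-angled dodecahedron.

For the upper bounds, let $F$ be a farthest face satisfying the hypotheses of
Theorem~\ref{pent}. Then $g(F_i,F_j)\ge K$ for any two non-consecutive sides.
We use upper half-space coordinates in which the plane of $F$ stands over the
real axis, with $P$ on the side of the upper half-plane. The outer half-space
of a face meets the sphere at infinity in a disc, which we denote by the same
letter. If two bounded discs have radii $r,r'$ and centers at distance
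$\delta$, then
\[
g=\frac{\delta^2-r^2-r'^2}{2rr'} .
\]
For a half-plane and a disc of radius $r$, $g=\delta/r$, where $\delta$ is the
signed distance of the center from the half-plane.

Suppose three consecutive sides of $F$ are labeled $3$, and that the
corresponding discs $X,Y,X'$ are bounded, with radii $r,s,r'$. Their centers
are at heights $r/2,s/2,r'/2$, and they cut consecutive intervals of lengths
$\sqrt3r,\sqrt3s,\sqrt3r'$ from the real axis. So
\begin{equation}\label{three}
g(X,X')+1=\tfrac32\Big(1+\frac sr\Big)\Big(1+\frac s{r'}\Big).
\end{equation}

The null vector $\xi=O'-F$ represents a point $(x,y)$ with $y>0$, and
\eqref{far} says that $-\langle X,\xi\rangle<-\langle F,\xi\rangle$ for
$X\ne F$. Up to a common positive factor, $-\langle X,\xi\rangle$ is the signed
distance of $\xi$ from $X$ if $X$ is a half-plane. It is the power of $\xi$
divided by the diameter if $X$ is a bounded disc. So a half-plane $X\neq F$ has
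signed distance less than $y$ from $\xi$, and a disc with radius $r$ and center
$(u,gr)$, where $g=g(F,X)$, satisfies
\begin{equation}\label{disc}
(x-u)^2+\big(y-(g+1)r\big)^2<(2g+2)r^2 .
\end{equation}

We use two normalizations.

\emph{Chart A.} Put a vertex of $F$ of type $(3,3,3)$ at $\infty$. The two
neighbors of $F$ through it are half-planes, bounded by the lines joining
$(-1,0)$ and $(1,0)$ to $(0,\sqrt3)$.

\emph{Chart B.} Suppose side $1$ is right and sides $2,3,4$ are labeled $3$.
Let $m\le6$ be the outer label at $1|2$, and put $b=\cos(\pi/m)$ and
$e=b+\sqrt3/2$. Put at $\infty$ the endpoint of $L_1$ in the direction of the
vertex $0|1$. We may take $F_1$ to be the left half-plane, and $F_2,F_3,F_4$ to
be the discs with radii $1,s,r$ and centers
\[
\big(b,\tfrac12\big),\qquad\big(e+\tfrac{\sqrt3}2s,\tfrac s2\big),\qquad
\big(e+\sqrt3s+\tfrac{\sqrt3}2r,\tfrac r2\big).
\]
Then
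\begin{equation}\label{chartB}
\begin{gathered}
g(F_1,F_3)=\frac{\sqrt3}2+\frac es,\qquad
g(F_1,F_4)=\frac{\sqrt3}2+\frac{e+\sqrt3s}r,\\
g(F_2,F_4)+1=\tfrac32(1+s)\Big(1+\frac sr\Big).
\end{gathered}
\end{equation}

\begin{Lemma}\label{left}
In Chart B, $x<1.87$ if $m=4$, and $x<1.62$ if $m=5$ or $6$.
\end{Lemma}

\begin{proof}
The other end of the edge $F_1\cap F_2$ is trivalent; let $G$ be the third face
there. Put $g=g(F,G)$, $c=g(F_1,G)$ and $c'=g(F_2,G)$. Lemma~\ref{faces},
applied to the face $F_1$, gives $g\ge K$. Thus $g>\tau$, and $g>3$ if $m=4$ or
$5$, since $F$ is then mixed. One of $c,c'$ is $0$. The other lies in
$\{0,\frac12,\frac{\sqrt2}2\}$ if $m=4$, and in $\{0,\frac12\}$ if $m\ge5$.

Since $G$ is disjoint from $F$, it is a bounded disc, with some radius $t$ and
center $(ct,gt)$. The equation $g(F_2,G)=c'$ reads
\[
(c^2+g^2-1)\,t^2=(2bc+g+2c')\,t+\tfrac34-b^2,
\]
and \eqref{disc} gives $x<(c+\sqrt{2g+2})\,t$.

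The positive root $t$ increases with $c'$. Put $T=t\sqrt{g+1}$ and divide the
equation by $g+1$:
\[
\frac{c^2+g^2-1}{(g+1)^2}\,T^2
=\frac{2bc+g+2c'}{(g+1)^{3/2}}\,T+\frac{3/4-b^2}{g+1}.
\]
For $g>2$, the coefficient on the left increases with $g$ and those on the
right do not. So $T$ and $t$ decrease with $g$, and so does our bound for $x$.
It remains to evaluate the bound at the least value of $g$. Rounded up, the
results are as follows.
\[
\begin{array}{c|ccc|cc|cc}
(m,g)&\multicolumn{3}{c|}{(4,3)}&\multicolumn{2}{c|}{(5,3)}
&\multicolumn{2}{c}{(6,\tau)}\\ \hline
(c,c')&(\frac{\sqrt2}2,0)&(\frac12,0)&(0,\frac{\sqrt2}2)
&(\frac12,0)&(0,\frac12)&(\frac12,0)&(0,\frac12)\\
x<&1.862&1.694&1.708&1.617&1.479&1.603&1.455
\end{array}
\]
\end{proof}

\begin{proof}[Proof of \ref{main}]
Part (3) is Lemma~\ref{dodec}. Let $F$ be a farthest face. Suppose that
$K>\tau$, and that $K>3$ if $F$ is mixed. We show that $F$ must be mixed and
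that $K<3.03$. This proves (1) and (2). By Theorem~\ref{pent} there are three
cases.

\medskip
Case 1: \emph{All sides are labeled $3$.}

In Chart A the three bounded neighbors of $F$ have radii $r,s,r'$, from left to
right. The center of the middle one is at distance $(3r+s)/2$ from the left
line. So $(3r+s)/(2s)\ge K$, that is, $s/r\le3/(2K-1)$. The same bound holds
for $s/r'$. By \eqref{three},
\[
K+1\le\frac32\Big(\frac{2K+2}{2K-1}\Big)^2 .
\]
This says $4K^2-10K-5\le0$, or $K\le\tau$, a contradiction.

\medskip
Case 2: \emph{Side $1$ is the only right side.}

Let $m,m'$ be the outer labels at $1|2$ and $0|1$, and put $b=\cos(\pi/m)$ and
$b'=\cos(\pi/m')$. In Chart B, \eqref{disc} applied to $F_4$ gives
\begin{equation}\label{right}
x>e+\sqrt3s-\tfrac{\sqrt3}2r .
\end{equation}

Suppose $F$ is not mixed, so that $m=m'=6$ and $e=\sqrt3$. Reversing the
numbering if necessary, assume $g(F_1,F_3)\le g(F_1,F_4)$. By \eqref{chartB}
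this means $r\le s(1+s)$. Also $g(F_1,F_3)>\tau$ gives $s<1$. So $r<2s$, and
$x>\sqrt3$ by \eqref{right}. This contradicts Lemma~\ref{left}.

Hence $F$ is mixed and $K>3$. By \eqref{chartB},
\[
s<\frac{e}{3-\sqrt3/2},\qquad r<\frac{3s(1+s)}{5-3s},
\]
and \eqref{right} gives
\[
x>e+\frac{\sqrt3}2\cdot\frac{s(7-9s)}{5-3s}.
\]
The last term is non-negative for $s\le7/9$ and decreasing on $[7/9,1]$. If
$m=5$, then $e>1.675$ and $s<0.785$. If $m=6$, then $e>1.732$ and $s<0.812$. In
both cases $x>1.64$, contrary to Lemma~\ref{left}. So $m\le4$, and by symmetry
$m'\le4$.

Now use Chart A with the vertex $3|4$ at $\infty$ and $F_3$ on the left. Then
$F_2$ has some radius $R$ and center $(-1+\frac{\sqrt3}2R,\frac R2)$, and $F_1$
has some radius $S$ and center $(D-1,0)$. We have
\[
g(F_2,F_4)=\frac{\sqrt3-R}{R}\ge K,\qquad
g(F_1,F_3)=\frac{\sqrt3D}{2S}\ge K,
\]
and $g(F_1,F_2)=b$ reads $D^2-S^2=R(\sqrt3D+2bS)$. Therefore
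\[
D=R\,\frac{\sqrt3+2bS/D}{1-S^2/D^2}\le\frac{12K(K+b)}{(K+1)(4K^2-3)} .
\]
By symmetry the same bound holds for $2-D$, with $b'$ in place of $b$. Adding
the two bounds and using $b,b'\le\sqrt2/2$, we get
\[
4K^3-8K^2-(3+6\sqrt2)K-3\le0 .
\]
The left side increases for $K\ge3$ and is positive at $3.03$. So $K<3.03$.

\medskip
Case 3: \emph{Sides $0$ and $1$ are right.}

Let $v$ be the vertex $0|1$. Put $g_0=g(F_0,F_3)$ and $g_1=g(F_1,F_3)$. If $v$
is finite, then $F$ is mixed and $K>3$.

\medskip
Case 3a: \emph{$v$ is finite, with outer label at least $3$.}

By \eqref{comp}, the component of $F_3$ in the span of $F_0,F_1$ has squared
length greater than $36$. Hence
\[
\tfrac34\sinh^2d(v,L_3)=\langle F_3,v\rangle^2>36-\tfrac34,
\]
and $d(v,L_3)>2.62$. But $d(v,O')<1.26$ by Lemma~\ref{vertex}, and
$h_3<\sinh^{-1}\sqrt3<1.32$. This contradicts the triangle inequality.

\medskip
Case 3b: \emph{$v$ has outer label $2$.}

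By symmetry assume $g_0\le g_1$. Put
\[
N=\sqrt{g_0^2+g_1^2}>\sqrt{18},\qquad g'=g(F_0,F_2)>3,\qquad
b=g(F_1,F_2)\le\tfrac{\sqrt3}2 .
\]
In the orthonormal basis $F,F_0,F_1,v$, the equation $g(F_2,F_3)=\frac12$ reads
\[
\sqrt{N^2-\tfrac34}\,\sqrt{g'^2+b^2-\tfrac34}-g'g_0-bg_1=\tfrac34 .
\]
Since $g'>b$ and $g_0\le g_1$, we have
$g'g_0+bg_1\le\frac12(g'+b)(g_0+g_1)\le(g'+b)N/\sqrt2$. So the left side is at
least
\[
N\Big(0.978\sqrt{g'^2+b^2-\tfrac34}-\frac{g'+b}{\sqrt2}\Big).
\]
The bracket increases in $g'$ and decreases in $b$, and it exceeds $0.2$ at
$(g',b)=(3,\sqrt3/2)$. Thus the left side exceeds $0.2\sqrt{18}>\frac34$, a
contradiction.

\medskip
Case 3c: \emph{$v$ is ideal.}

Let $m,m'$ be the outer labels at $1|2$ and $4|0$, and put $b=\cos(\pi/m)$ and
$b'=\cos(\pi/m')$. In Chart B the point at $\infty$ is $v$, and $F_0$ is the
half-plane to the right of a vertical line with some abscissa $w$. Let
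$z=e+\frac{\sqrt3}2s$ be the abscissa of the center of $F_3$. Then
$w-z=g_0s>\tau s$, and $w-x<y$. If $x\le z-0.3s$, then $y>(\tau+0.3)s$, and so
\[
(x-z)^2+\big(y-\tfrac32s\big)^2>3s^2 .
\]
This violates \eqref{disc} for $F_3$. Hence
\begin{equation}\label{last}
x>z-0.3s>e+0.56s .
\end{equation}
If $m\ge5$, then $e>1.67$, contrary to Lemma~\ref{left}. So $m\le4$, and by
symmetry $m'\le4$. In particular $F$ is mixed and $K>3$.

The inequalities $g_1\ge K$ and $g_0\ge K$ give, by \eqref{chartB} and its
mirror image,
\[
1+s\le\frac{K+b}{K-\sqrt3/2},\qquad
1+\frac sr\le\frac{K+b'}{K-\sqrt3/2}<1.7373 .
\]
Also $\frac32(1+s)(1+s/r)\ge K+1>4$, so $s>0.534$. If $m=4$, then \eqref{last}
gives $x>1.872$, contrary to Lemma~\ref{left}. So $b\le\frac12$, and by
symmetry $b'\le\frac12$. Therefore
\[
K+1\le\frac32\Big(\frac{K+1/2}{K-\sqrt3/2}\Big)^2 .
\]
The left side increases with $K$, the right side decreases, and the inequality
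fails at $K=3.015$. So $K<3.015$, and the proof is complete.
\end{proof}

\section{References}

\noindent[A1] E. M. Andreev, \textit{On convex polyhedra in Loba\v cevski\u\i\
spaces}, Math. USSR-Sb. \textbf{10} (1970), 413--440.

\medskip\noindent[A2] E. M. Andreev, \textit{On convex polyhedra of finite
volume in Loba\v cevski\u\i\ space}, Math. USSR-Sb. \textbf{12} (1970),
255--259.

\medskip\noindent[B] N. Bogachev, \textit{From geometry to arithmetic of
compact hyperbolic Coxeter polytopes}, arXiv:2003.11944.

\medskip\noindent[GS] A. Garrison and R. Scott, \textit{Small covers of the
dodecahedron and the 120-cell}, arXiv:math/0107116.

\medskip\noindent[K] A. Kolpakov, \textit{Sharp dimension bounds for
right-angled hyperbolic polytopes}, arXiv:2610.38900.

\medskip\noindent[M] J. D. Masters, \textit{Injectivity radii of hyperbolic
polyhedra}, Pacific J. Math. \textbf{197} (2001), 369--382;
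arXiv:math/9812067.

\medskip\noindent[N] V. V. Nikulin, \textit{On arithmetic groups generated by
reflections in Loba\v cevski\u\i\ spaces}, Math. USSR Izv. \textbf{16} (1981),
573--601.

\medskip\noindent[V] E. B. Vinberg, \textit{Hyperbolic reflection groups},
Russian Math. Surveys \textbf{40} (1985), 31--75.

\end{document}
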